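\documentclass{elsart}
\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}
\newcommand{\Dp}{{\it \Delta}p}
\newcommand{\Prob}{{\rm Prob}}
\newcommand{\dist}{{\rm dist}}

\begin{document}
\begin{frontmatter}

\title{First-order inflation transition of self-avoiding fluid surfaces at arbitrary bending rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study analytically the self-avoiding fluid surface model with Gaussian bonds, for which simulations have indicated a continuous transition between the branched polymer and inflated phases at pressure difference $\Dp=0$. We prove that the enclosed volume $V$ is of the order of the number of vertices $N$ for every $\Dp<0$ and every bending rigidity $\kappa$, and that the partition function is infinite for every $\Dp>0$. When the bond length is bounded by $b$, the free energy exists at $\Dp=0$, and any negative pressure of order $N^{-1/2}$ gives $V=o(N^{3/2})$. For $b\ge6$ and $\kappa\le b^4$ we prove a first-order transition at $\Dp_c\in[36,55]/(b\sqrt N)$, where the variance of $V$ is of order $N^3$. As the bound is removed, the transition in $\Dp\sqrt N$ is located at zero and is discontinuous for every $\kappa$.
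\end{abstract}

\end{frontmatter}

\section{Introduction}

A vesicle under osmotic stress is a familiar fluid surface whose shape is decided by entropy, curvature elasticity and pressure. When deflated, it resembles a branched polymer (BP), and its volume $V$ is proportional to the number $N$ of vertices. When inflated, it has $V\propto N^{3/2}$. Simulations of flexible self-avoiding (SA) vesicles show an abrupt change between these states. The transition pressure decreases as $N^{-\alpha}$, and the estimates of $\alpha$ include $0.5$ \cite{GK}, $0.69$ \cite{Dammann} and $1$ \cite{Baum}.

The order of the transition near zero pressure difference $\Dp$ is less clear. Koibuchi and Shobukhov \cite{KS} simulated SA surfaces with Gaussian bonds and $N\le2562$, and reported a continuous transition at $\Dp=0$ and bending rigidity $\kappa\simeq1.5$. Their criterion was the peak of
\begin{equation}
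C_V=N^{-3/2}\left\langle (V-\langle V\rangle)^2\right\rangle
\end{equation}
as a function of $\Dp$. They obtained $C_V^{\max}\sim N^{(3/2)\sigma}$ with $\sigma=0.72\pm0.05$, whereas a first-order transition has $\sigma=1$. For $\kappa=0$ they extrapolated the transition pressure to a nonzero limit between $0.4$ and $0.5$.

The rigorous results known to us concern lattice vesicles, for which concatenation gives the thermodynamic limit and places a singularity at zero pressure \cite{DFJ,FGW,Whittington}. We know of no proof of a first-order inflation transition, or of a thermodynamic limit, for off-lattice SA vesicles in three dimensions.

In this paper we give such proofs for the model of Ref.~\cite{KS}, with an upper bound $b$ on the bond length where one is needed. We show that the volume exponent is exactly $1$ for all $\Dp<0$ and all $\kappa$ (Theorem~\ref{t1}). An inflated state does not survive any negative pressure of order $N^{-1/2}$ (Theorem~\ref{t2}). Without the bound there is no equilibrium at positive pressure (Theorem~\ref{t3}). With a bound that is large enough, there is a first-order transition with $\sigma=1$ and $\alpha=1/2$ (Theorem~\ref{t4}). We do not decide whether the surface is inflated at exactly $\Dp=0$; this point is discussed in Section~\ref{diagram}.

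The closest earlier work on the role of $b$ concerns planar rings. A Gaussian ring swells without limit above a critical pressure \cite{RG}. Mitra, Menon and Rajesh \cite{MMR} bounded the springs of an SA ring, found a discontinuous transition by simulation and an energy estimate, and suggested studying three dimensions. The main difference here is that all fluctuations are controlled, including those of the triangulation. The concatenation idea is taken from the lattice works. It requires new estimates in the continuum, because triangles of zero thickness can come arbitrarily close to each other.

\section{Model}

Let $\mathcal T$ be a simplicial triangulation of the sphere with $N$ vertices, $3N-6$ bonds and $2N-4$ triangles. The positions ${\bf r}_i\in{\bf R}^3$ define a piecewise linear surface, with Hamiltonian
\begin{eqnarray}
&&S=S_1+\kappa S_2-\Dp\,V+U,\qquad \kappa\ge0,\\
&&S_1=\sum_{\rm bonds}|{\bf r}_i-{\bf r}_j|^2,\qquad
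S_2=\sum_{\rm bonds}(1-{\bf n}\cdot{\bf n}').\nonumber
\end{eqnarray}
Here ${\bf n},{\bf n}'$ are the unit normals of the two triangles at a bond. We put $U=0$ if the surface is embedded and no bond is longer than $b$, and $U=\infty$ otherwise. The case $b=\infty$ is the model of Ref.~\cite{KS}.

If two points of $\mathcal T$ have barycentric coordinate vectors $\lambda\ne\lambda'$, separating positive and negative parts gives
\begin{equation}\label{bary}
\lambda-\lambda'=s(\mu-\mu'),\qquad s\ge\max_i|\lambda_i-\lambda_i'|,
\end{equation}
where $\mu,\mu'$ are points of two simplices without a common vertex. Thus the surface is embedded precisely when such simplices do not intersect. Up to a null set, this is the bond--triangle test of Ref.~\cite{KS}.

The partition function is
\begin{equation}\label{Z}
Z_N(\Dp)=\frac1{N!}\sum_{\mathcal T}\int\prod_{i=2}^N d{\bf r}_i\,e^{-S},\qquad {\bf r}_1=0,
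\end{equation}
where the sum is over all labelled triangulations, with no bound on the coordination number. Equivalently, an unlabelled triangulation has weight $1/|{\rm Aut}\,\mathcal T|\ge1/(12N)$. Fixing the center of mass instead of ${\bf r}_1$ does not change any average considered below.

We use the scaled variables
\begin{equation}
v=V/N^{3/2},\qquad P=\Dp\sqrt N,
\end{equation}
and call the surface inflated if $\langle v\rangle$ stays bounded away from zero. Positive constants $c,C$ may depend on $\kappa$, $b$ and a fixed $\Dp$, but not on the number of vertices, which is assumed large.

\section{Analytical technique}

We begin with bounds of a kind that is standard for Gaussian random surfaces \cite{ADF,AD}. The squared sides of a triangle add up to at least $4\sqrt3$ times its area, so $S_1\ge2\sqrt3A$, where $A$ is the total area. The isoperimetric inequality $36\pi V^2\le A^3$ gives
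\begin{equation}\label{iso}
\omega V\le S_1^{3/2},\qquad \omega=(2\sqrt3)^{3/2}\,6\sqrt\pi=68.566\ldots
\end{equation}

The number of rooted triangulations with $n+3$ vertices is $2(4n+1)!/[(n+1)!(3n+2)!]\le(256/27)^{n+3}$ \cite{Tutte}. Keeping only the bonds of a spanning tree bounds each Gaussian integral by $\pi^{3N/2}$. This gives the upper bound in
\begin{equation}\label{Zbounds}
e^{-CN}\le Z_N(\Dp)\le e^{4N}\qquad(\Dp\le0).
\end{equation}
For the lower bound, take the boundary of a helical chain of regular tetrahedra (the Boerdijk--Coxeter helix) with $N$ vertices and edge $\min(b,1)/2$. By its screw symmetry, it stays embedded when each vertex moves in a ball of fixed small radius. All these surfaces have $S_1,S_2,V\le CN$.

The first lemma is a large-deviation form of the scaling argument that gives $\langle S_1\rangle/N\simeq3/2$ \cite{Wheater}.

\begin{lemm}\label{tail}
At $\Dp=0$, for all $\kappa$, $b$ and $x>(3/2)^{3/2}$,
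\begin{equation}
\Prob(\omega v\ge x)\le e^{-NG(x)},\qquad G(x)=x^{2/3}-\ln x-\frac32+\frac32\ln\frac32 .
\end{equation}
\end{lemm}

{\it Proof.} Let $0<\theta<1$, and rescale all positions by $\sqrt{1-\theta}$. This preserves $S_2$ and self-avoidance, and replaces $b$ by a smaller bound. Hence $\langle e^{\theta S_1}\rangle\le(1-\theta)^{-3N/2}$. By Eq.~(\ref{iso}) the event implies $S_1\ge Nx^{2/3}$. Apply Markov's inequality with $1-\theta=\frac32x^{-2/3}$. \qed

Next we compare the model with independent points. Let ${\bf r}_1$ be uniform in $[0,1)^3$, and let $Q=(Q_1,\ldots,Q_N)$ list the unit lattice cubes that contain the vertices. The {\it span} of a bond is the distance between the centers of its two cubes. We write ${\bf U}_Q$ for the law of independent uniform points ${\bf r}_i\in Q_i$.

\begin{lemm}\label{cubes}
Fix $\Dp\le0$. There are constants $s_0,C_0$ such that, for every event $E$,
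\begin{equation}
\Prob(E)\le e^{-N}+e^{C_0N}\max_{\mathcal T,Q}{\bf U}_Q(E\ {\rm and\ embedded}).
\end{equation}
The maximum is over {\rm admissible} pairs, for which the squared spans add up to at most $s_0N$.
\end{lemm}

{\it Proof.} The spanning-tree bound for $e^{-S_1/2}$ and Eq.~(\ref{Zbounds}) give $\Prob(S_1>sN)\le e^{-N}$ for a large constant $s$. If $S_1\le sN$, the pair is admissible with $s_0=2s+18$. The list $Q$ is determined by the lattice differences along a spanning tree, so each $\mathcal T$ has at most $e^{s_0N}(\sum_{k\in{\bf Z}^3}e^{-|k|^2})^N$ admissible lists. Now use $e^{-S}\le1$, the bound on the number of triangulations, and Eq.~(\ref{Zbounds}). \qed

Let $Y$ be a polynomial in $j\le3$ independent variables, each uniform on a unit interval. Suppose that $Y$ is affine in each variable and that the coefficient of their product has modulus at least $1/6$. Then
\begin{equation}\label{small}
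\Prob(|Y|\le\epsilon)\le16\,\epsilon^{1/j}.
\end{equation}
This is clear for $j=1$, with constant $12$. For larger $j$ write $Y=Y_1\xi+Y_0$. Either $|Y_1|\le\epsilon^{1-1/j}$, which is handled by induction, or $\xi$ must lie in an interval of length $2\epsilon^{1/j}$.

\begin{lemm}\label{occupied}
There is $\gamma>0$ such that ${\bf U}_Q({\rm embedded})\le e^{-(C_0+1)N}$ for every admissible pair with fewer than $\gamma N$ distinct cubes.
\end{lemm}

{\it Proof.} First consider $j$ triangles. Their first vertices are fixed in one unit cube. Their second and third vertices are independent and uniform in a second and a third cube, and the three cubes are within distance $L$. We claim that, given $L$ and $\theta>0$, one can choose $j$ so that the triangles have disjoint interiors with probability at most $\theta^j$.

Call a triangle thin if its horizontal projection has area less than $a$. By Eq.~(\ref{small}), more than half are thin with probability at most $2^j(16\sqrt a)^{j/2}$. This is less than $\theta^j/2$ for small $a$.

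Divide the cubes into subcubes of side $\eta$. Condition on the subcubes of all vertices and on their horizontal coordinates. The triangles that are not thin fall into at most $\eta^{-9}$ classes, according to their three subcubes. In one projected triangle of a class, take the points $\xi,\xi'$ with barycentric coordinates $(\frac14,\frac12,\frac14)$ and $(\frac14,\frac14,\frac12)$. Their coordinates in the other projected triangles of the class differ from these by $O(\eta)$, with a constant depending only on $a$ and $L$. For small $\eta$, therefore, every triangle $i$ of the class lies over the segment $\xi\xi'$.

Let $h_i,h_i'$ be its heights over $\xi,\xi'$. They are affine functions of the heights of its two free vertices, with determinant at least $1/8$. The pairs $(h_i,h_i')$ are thus independent, have density at most $8/\eta^2$, and lie in a common square of side $A_0\eta$, where $A_0=A_0(a,L)$. Two triangles cross unless their order is the same over $\xi$ and $\xi'$. For a class of size $k$, the probability of equal orders is at most $(8A_0^2)^k/k!$. By the multinomial theorem, the product over the classes is at most $(8A_0^2\eta^{-9})^n/n!$, where $n\ge j/2$ is the number of triangles that are not thin. This proves the claim for large $j$.

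We now find such groups in $\mathcal T$. The vertices missed by a maximal matching are pairwise nonadjacent. Each lies in at least three triangles, so there are at most $2N/3$ of them, and the matching has at least $N/6$ bonds. Choose a triangle at each matched bond, and call its remaining vertex the first vertex. Declare two matched bonds in conflict if one contains the first vertex of the other. Each bond generates at most one conflict, so the conflict graph is $3$-colorable. We obtain $N/18$ triangles without conflicts.

By admissibility, for large $L$ at least $N/20$ of these have all spans at most $L$. Their triples of cubes take at most $(2L+1)^6\gamma N$ values. For small $\gamma$, we can therefore arrange at least $N/40$ of them in groups of $j$ with equal triples. Given all vertices outside the selected matched bonds, the groups are independent. The probability of an embedding is at most $\theta^{N/40}$, and we choose $\theta=e^{-40(C_0+1)}$. \qed

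\section{Results}

\subsection{Fixed negative pressure}

We first show that the exponent in $\langle V\rangle\sim N^{\nu_V}$ has the BP value $\nu_V=1$ throughout the half-plane $\Dp<0$.

\begin{theo}\label{t1}
Let $\kappa\ge0$, $0<b\le\infty$ and $\Dp<0$. Then $cN\le V\le CN$ with probability at least $1-3e^{-N}$, and $cN\le\langle V\rangle\le CN$. The lower bounds also hold at $\Dp=0$.
\end{theo}

{\it Proof.} By Eq.~(\ref{Zbounds}), $\Prob(V>u)\le e^{CN-|\Dp|u}$, which gives both upper bounds.

For the lower bounds, Lemmas~\ref{cubes} and \ref{occupied} allow us to work with an admissible pair having at least $\gamma N$ distinct cubes. Choose one vertex in each of these cubes. At most $2s_0N/L^2$ vertices of $\mathcal T$ belong to a bond of span greater than $L$. For large $L$, discarding them removes at most a quarter of the chosen vertices. Any vertex is then adjacent to at most $(2L+1)^3$ of those left. For $L'$ much larger than $L$, we lose at most another quarter by discarding those with a neighbor on a bond of span greater than $L'$.

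At each surviving vertex choose a triangle $t$, and let $D_t$ be the ball of radius $L+L'+2$ about the center of the cube of that vertex. This ball contains the cubes of the vertices of $t$ and of all their neighbors. Since the centers are distinct lattice points, we can keep $n\ge cN$ triangles whose balls are disjoint.

Let $w$ be the winding number of the oriented surface, which is defined whether or not it is embedded, and put $Y_t=\int_{D_t}w$. An embedded surface has $V\ge\sum_t|Y_t|$. In each $t$, leave free the first coordinate of one vertex, the second coordinate of another and the third coordinate of the last. Condition on all other coordinates.

The variables of $t$ change $w$ only inside $D_t$, so the $Y_t$ are independent. As a function of these variables, $Y_t$ differs by a constant from
\[
\int_{{\bf R}^3}w=\frac16\sum_{{\rm triangles}\ ijk}\det({\bf r}_i,{\bf r}_j,{\bf r}_k).
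\]
Hence Eq.~(\ref{small}) applies with three variables. If $V<\epsilon n/2$, at least half of the $|Y_t|$ are at most $\epsilon$. This has probability at most $2^n(16\epsilon^{1/3})^{n/2}$, which is less than $e^{-(C_0+1)N}$ for small $\epsilon$. \qed

\subsection{Vanishing negative pressure}

The constant $C$ of Theorem~\ref{t1} depends on $\Dp$. This leaves room for an inflated phase at small negative $P$, and we now exclude it.

\begin{theo}\label{t2}
Let $\kappa\ge0$ and $0<b<\infty$. The limit $f=\lim N^{-1}\ln Z_N(0)$ exists, and
\begin{equation}\label{cont}
N^{-1}\ln Z_N(\Dp_N)\to f\quad\mbox{whenever }\Dp_N\le0\mbox{ and }\Dp_N\to0 .
\end{equation}
For every fixed $P<0$ and $\epsilon>0$, $\Prob(v>\epsilon)\le e^{-|P|\epsilon N+o(N)}$. In particular, $\langle v\rangle\to0$.
\end{theo}

{\it Proof.} We join zero-pressure surfaces with $m$ vertices, called blocks, into a chain. Put
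\[
\delta=e^{-m^{4/5}},\qquad K=\lceil m^{1/4}\rceil,\qquad M=\lceil m^{2/3}\rceil .
\]
We take $m$ large, so that fixed powers of $m$ and $b$ are absorbed by one factor $1/\delta$.

{\it Step 1: good blocks.} A block is good if it has the following properties.
\begin{enumerate}
\item[(i)] Its diameter is at least $cm^{1/3}$.
\item[(ii)] There is a set $B$ of fewer than $4K$ vertices such that any four vertices outside $B$ span a tetrahedron whose edge determinant has modulus at least $\delta$.
\item[(iii)] The diameter is attained by vertices ${\bf r}_\pm$ for which the unit vector along ${\bf r}_+-{\bf r}_-$ is within $1/m$ of the upward vertical.
\end{enumerate}
By Lemmas~\ref{cubes} and \ref{occupied}, (i) fails with probability at most $2e^{-m}$. If (ii) fails, there are $K$ disjoint quadruples with determinant smaller than $\delta$. By Eq.~(\ref{small}), this has ${\bf U}_Q$-probability at most $(16m^4\delta^{1/3})^K$, so (ii) also fails with probability at most $2e^{-m}$. By isotropy, (iii) has probability at least $c/m^2$. Thus the good blocks have total weight at least $m^{-3}Z_m(0)$.

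Consider two vertex-disjoint simplices with no vertex in $B$. Their distance is attained on faces with at most four vertices in total. Indeed, larger faces orthogonal to the shortest segment share a direction, along which we can slide to smaller faces. By (ii), the distance is at least $\delta/(mb)^2\ge\delta^2$. Equation~(\ref{bary}) now gives
\begin{equation}\label{clear}
|y-y'|\ge\delta^2\max_i|\lambda_i(y)-\lambda_i(y')|
\end{equation}
for points on simplices with no vertex in $B$. By (ii), such triangles also have altitudes at least $\delta^2$.

Every point $y$ of the block satisfies $|y-{\bf r}_-|\le|{\bf r}_+-{\bf r}_-|\le mb$. Expanding the square and using (iii), we find
\begin{equation}\label{cap}
|y-{\bf r}_+|^2\le2mb\,(d+b),
\end{equation}
where $d$ is the depth of $y$ below ${\bf r}_+$.

{\it Step 2: an exit from the block.} Among the depths $10bj$, $1\le j\le4K+1$, one differs by at least $5b$ from the depths of all vertices in $B$. Shifting it by at most $b$, we obtain a horizontal plane $H$ at distance at least $4b$ from $B$ and at least $b/(2m)$ from every vertex. By (i), $H$ cuts the block in a nonempty set $\Gamma$.

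A point of a simplex $\tau$ at distance $h<b/(2m)$ from $H$ is within $2mh$ of $\tau\cap H$. To see this, move it toward a vertex on the other side of $H$. Consequently,
\begin{equation}\label{slope}
\dist(o,\tau)\ge\min\left\{\frac b{2m},\frac{\dist(o,\tau\cap H)}{3m}\right\}\qquad(o\in H).
\end{equation}

Let $z$ maximize the first coordinate on $\Gamma$, and let $I\ni z$ be the section of one triangle by $H$. Some barycentric coordinate changes by at least $1/(2m)$ along $I$, so $|I|\ge\delta^2/(2m)$. Choose $u=(1,\pm1,0)/\sqrt2$ at an angle of at least $45^\circ$ to $I$. Fewer than $3m$ bonds cross $H$. Hence some line in $H$ with direction $u$ meets $I$ and stays at distance at least $|I|/(10m)$ from all crossing points. By Eq.~(\ref{slope}), it stays at distance at least $\delta^3$ from all bonds.

Let $y$ be the last point of this line on $\Gamma$, and let $t$ be the triangle containing $y$. The ray from $y$ in direction $u$ runs outside the block and has the following properties.
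\begin{enumerate}
\item[(a)] The barycentric coordinates of $y$ in $t$, and the sine of the angle between $u$ and $t$, are at least $\delta^3/b\ge\delta^4$.
\item[(b)] The ray is at distance at least $\delta^6$ from every other triangle. This distance is attained at $y$, where Eq.~(\ref{clear}) applies, or on a bond. Triangles with a vertex in $B$ are at least $3b$ from $H$.
\item[(c)] Beyond distance $4b$ from $y$, the ray is at distance at least $b/(3m)$ from the block. Its first coordinate there exceeds that of $z$ by at least $b$, and Eq.~(\ref{slope}) applies.
\end{enumerate}

{\it Step 3: a tube.} Take a path $o_1=y,o_2,\ldots,o_M$ with steps of length $b/4$. The first $\lfloor M/2\rfloor$ steps follow the ray and the others go vertically upward. By Eq.~(\ref{cap}), the part of the block above $H$ or within $b$ of it lies within $Cm^{5/8}\ll M$ of ${\bf r}_+$. Thus the vertical leg stays at distance at least $b$ from the block and ends far above it.

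Put $\rho=\delta^{10}$ and define triangles $R_0=t$ and $R_1=y+\rho u+\rho(t-y)$. For $j\ge2$, let $R_j$ be an equilateral triangle centered at $o_j$ and perpendicular to the sum of the adjacent steps. Its circumradius is $\rho$ for $j\le20$ and $m^{-2}$ for $j>20$. Allow each vertex of $R_1,\ldots,R_{20}$ to move in a ball of radius $\delta^{30}$, and each later vertex in a ball of radius $m^{-2}/100$.

For all these positions, the plane of $R_j$ strictly separates $R_{j-1}$ from $R_{j+1}$. For $j\ge2$, the adjacent steps make angles of at least $45^\circ$ with the unperturbed plane. For $j=1$, the unperturbed plane is parallel to $t$ at distance at least $\delta^{14}$. It tilts by at most $C\delta^{18}$, since $R_1$ has altitudes at least $\delta^{12}$, while $R_2$ is at distance at least $c\delta^4$ on the other side.

It follows that the convex hull $W_j$ of $R_{j-1}\cup R_j$ has both triangles as faces, and that $W_j\cap W_{j+1}=R_j$. A point of $W_1$ is within $Cs\rho$ of a point $(1-s)y'+sy$, with $y'\in t$ and $0\le s\le1$. By (a) and Eq.~(\ref{clear}), the latter point is at distance at least $s\delta^6$ from all other triangles. So $W_1$ meets the block only in $t$.

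The remaining hulls avoid the block by (a)--(c) and the position of the vertical leg. Those with $j\ge3$ also avoid $W_1$, which lies within $C\rho$ of $t$. Other nonconsecutive hulls are disjoint because they follow well separated steps of the path.

Almost surely the hulls have triangular faces. Attaching them to the block therefore gives an embedded triangulated sphere with $3M$ more vertices. All new bonds are shorter than $b$. For bonds ending on $t$, this holds because $y$ is within $b-\delta^3$ of each vertex of $t$. The energy $S_1+\kappa S_2$ increases by at most $CM$, and the new vertices range over a volume at least $e^{-Cm^{4/5}}$.

We attach a second tube near ${\bf r}_-$, going downward. The block with its tubes has $m'=m+6M$ vertices and lies, up to $m^{-2}$, between the heights of its two terminal triangles.

{\it Step 4: the chain.} Stack $n=\lfloor N/m'\rfloor$ such surfaces. Place the lower terminal triangle of each a distance $b/4$ above the upper terminal triangle of the preceding one, with translation tolerance $m^{-2}/100$, and join the two by their convex hull. The fewer than $m'$ unused vertices prolong the last tube, with at most two small tetrahedra at its end. This costs a factor depending only on $m$. By Eq.~(\ref{iso}), the chain has volume at most $Cnm^{3/2}$.

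Equation~(\ref{Z}) is an integral over unordered point sets modulo translations, followed by a sum over their triangulations. The measures of the blocks, the new vertices and the relative translations multiply to give this measure, apart from the number of ways in which a chain can arise. The $2n$ boundaries of the triangles $t$ determine the decomposition, and the heights determine the order of the blocks. A planar graph has at most $3N$ cycles of length three, so the multiplicity is at most ${3N\choose2n}\le(Cm)^{2n}$. For $-1\le\Dp\le0$ we obtain, with $C$ independent of $\Dp$,
\begin{equation}\label{chain}
Z_N(\Dp)\ge c_m\left[Z_m(0)\exp\left(-Cm^{4/5}-C|\Dp|m^{3/2}\right)\right]^n .
\end{equation}

Insert $\Dp_N$ and let $N\to\infty$. Then let $m\to\infty$ along a sequence realizing $\limsup m^{-1}\ln Z_m(0)$. Since $m'/m\to1$ and $Z_N(\Dp_N)\le Z_N(0)$, this proves both the existence of $f$ and Eq.~(\ref{cont}). Finally,
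\[
\Prob(v>\epsilon)\le e^{-|P|\epsilon N}Z_N(0)/Z_N(P/\sqrt N),
\]
and $v$ is bounded when $b<\infty$. \qed

\subsection{Positive pressure}

We first explain why the bond length must be bounded on this side.

\begin{theo}\label{t3}
Let $b=\infty$, $\kappa\ge0$, $N\ge4$ and $\Dp>0$. Then $Z_N(\Dp)=\infty$. Moreover, every local maximum of the unnormalized density of $V$ satisfies $\Dp\,V\le2(N-2)$.
\end{theo}

{\it Proof.} Write a configuration as $\sqrt{S_1}$ times a shape with $S_1=1$ and volume $q$. Then $V=qS_1^{3/2}$. Polar coordinates in dimension $3(N-1)$ give the density
\begin{equation}
e^{F(V)}=e^{\Dp V}V^{N-2}\int q^{-(N-1)}e^{-(V/q)^{2/3}}d\nu ,
\end{equation}
where $\nu$ is a nonzero finite measure on embedded shapes that includes the factor $e^{-\kappa S_2}$. Its integral over $V$ diverges. In terms of the mean and variance of $S_1$ at fixed $V$,
\begin{eqnarray*}
VF'&=&\Dp\,V+N-2-\textstyle\frac23\langle S_1\rangle_V,\\
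V^2F''&=&-(N-2)+\textstyle\frac29\langle S_1\rangle_V+\frac49{\rm Var}_V(S_1).
\end{eqnarray*}
The conditions $F'=0$ and $F''\le0$ give $\Dp\,V+N-2\le3(N-2)$. \qed

Thus the data of Ref.~\cite{KS} at $\Dp>0$ cannot be equilibrium averages of the unbounded model. At fixed $\Dp>0$, even a metastable peak of the volume distribution has $V=O(N)$. In particular, no inflated peak persists near $\Dp=0.4$--$0.5$ as $N\to\infty$.

We now take $b$ finite and use the sizes $N=10\ell^2+2$ of Ref.~\cite{KS}. The smallest bound allowed below, $b=6$, is more than eight times the root mean square bond length $1/\sqrt2$ of the zero-pressure simulations. It covers all $\kappa\le1296$.

\begin{theo}\label{t4}
Let $6\le b<\infty$ and $0\le\kappa\le b^4$. For all large $N=10\ell^2+2$ and {\rm every} real $\Dp$,
\begin{equation}\label{gap}
\Prob\left(\frac16\le v\le\frac{b^3}{70}\right)\le e^{-N/5}.
\end{equation}
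There is a unique pressure $\Dp_c$ at which $\Prob(v>b^3/70)=1/2$, and
\begin{equation}\label{pc}
\frac{36}{b\sqrt N}\le\Dp_c\le\frac{55}{b\sqrt N}.
\end{equation}
The volume crosses the gap in a pressure interval of width $O(N^{-3/2})$ around $\Dp_c$, and
\begin{equation}\label{sigma}
cN^{3/2}\le\sup_{\Dp}C_V\le CN^{3/2}.
\end{equation}
\end{theo}

{\it Proof.} Put $x=\omega v$ and $p=P/\omega$, so that $\Dp\,V=Npx$. We write $Z(p)$ for the partition function.

{\it Step 1: stretched surfaces.} Divide each face of a regular icosahedron into $\ell^2$ equilateral triangles of side $a=b-1/10$. Displace each vertex except one by at most $1/20$. No bond is then longer than $b$, and $S_1\le3b^2N$.

The interpolated displacement has gradient at most $\epsilon=1/(5\sqrt3a)<0.02$ on each triangle. On a convex surface between concentric spheres of radii $r_{\rm in}$ and $r_{\rm out}$, intrinsic distances are at most $(\pi/2)(r_{\rm out}/r_{\rm in})^2$ times Euclidean ones, as polar coordinates in a central section show. For the icosahedron this factor is less than $3$. Since $3\epsilon<1$, the displaced surface is embedded.

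Each normal turns by an angle whose sine is at most $\epsilon$. A bond inside an original face thus contributes at most $2\epsilon^2$ to $S_2$, and each of the other $30\ell$ bonds contributes at most $2$. Since $a\ge59b/60$,
\[
\kappa S_2\le b^4\left(0.08N/a^2+60\ell\right)\le0.09\,b^2N
\]
for large $N$. The surface encloses all points deeper than $1/20$ in the icosahedron. Hence $V\ge[1-O(1/\ell)]\frac5{12}(3+\sqrt5)(\ell a)^3$, and
\[
x\ge4.72\,a^3\ge X:=4.48\,b^3 .
\]

The displacements range over a volume $(\pi/6000)^{N-1}$, and $|{\rm Aut}\,\mathcal T|=120$. For $p\ge0$, therefore,
\[
Z(p)\ge\exp[N(pX-3.09b^2-7.6)].
\]
Put $p_1=0.77/b$, so that $p_1X>3.44b^2>3.09b^2+11.6$. Using $Z(0)\le e^{4N}$ and $Z(p)\ge Z(0)$, we obtain
\begin{equation}\label{ratio}
Z(p)/Z(0)\ge\exp[N(p-p_1)_+X]\qquad(p\ge0).
\end{equation}

{\it Step 2: the gap.} Let $11\le x_0\le b^3$. Lemma~\ref{tail} and Eq.~(\ref{ratio}) give, for all $p\ge0$,
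\begin{eqnarray}
\Prob\left(x_0\le x\le x_0+1/N\right)
&\le&e^{N[p(x_0+1/N)-G(x_0)-(p-p_1)_+X]}\nonumber\\
&\le&e^{p_1}e^{-N[G(x_0)-p_1x_0]},\label{slice}
\end{eqnarray}
because $x_0+1/N\le X$. The function $G$ is concave for $x\ge(9/2)^{3/2}=9.54\ldots$, so it suffices to check the endpoints. For $b\ge6$,
\[
G(11)-11p_1>1.656-1.412>0.24,\qquad G(b^3)-p_1b^3>(0.825-0.77)b^2>1 .
\]
Summing Eq.~(\ref{slice}) over $O(N)$ intervals gives $\Prob(11\le x\le b^3)\le e^{-N/5}$. For $p<0$, $\Prob(x\ge11)$ is at most its value at $p=0$, which is at most $e^{-NG(11)}$. Since $\omega/6>11$ and $\omega<70$, Eq.~(\ref{gap}) follows.

{\it Step 3: the transition point.} By Eq.~(\ref{iso}), always $x\le x_*=(3b^2)^{3/2}$. At $p=0.53/b$, the concave function $G(x)-px$ exceeds $0.24$ at $x=11$, and it exceeds $(2.78-2.76)b^2$ at $x_*$. The same sum over intervals, now with $Z(p)\ge Z(0)$, shows that $x\ge11$ is exponentially improbable. At $p=0.79/b$, Eq.~(\ref{ratio}) gives
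\[
\Prob(x\le11)\le\exp[N(8.69/b-0.0896\,b^2)],
\]
so $x>b^3$ with probability tending to one. The function $\Prob(v>b^3/70)$ is continuous and strictly increasing in $\Dp$. Since $0.53\,\omega>36$ and $0.79\,\omega<55$, Eq.~(\ref{pc}) follows.

Let $g=b^3/70-1/6$. The logarithm of $\Prob(v>b^3/70)/\Prob(v<1/6)$ has derivative at least $gN^{3/2}$ with respect to $\Dp$, which gives the stated width. At $\Dp_c$ the two sides of the gap have probabilities $1/2$ and $1/2-o(1)$, so the variance of $V$ is at least $g^2N^3/5$. The upper bound in Eq.~(\ref{sigma}) follows from $x\le x_*$. \qed

\subsection{Phase diagram}\label{diagram}

Theorems~\ref{t2} and \ref{t4} give the phase diagram in the $(\kappa,P)$ plane when the bound on the bond length is removed after the thermodynamic limit. For every $\kappa\ge0$, along $N=10\ell^2+2$,
\begin{equation}\label{phase}
\begin{array}{ll}
\displaystyle\lim_{b\to\infty}\,\limsup_{N\to\infty}\,\langle v\rangle=0&\quad(P<0),\\[2mm]
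\displaystyle\lim_{b\to\infty}\,\liminf_{N\to\infty}\,\langle v\rangle=\infty&\quad(P>0).
\end{array}
\end{equation}
The phase boundary is the whole line $P=0$, and the order parameter is discontinuous across it. In this respect the value $\kappa=1.5$ is not special.

There is also a conclusion for each finite $b$, however small or large. Suppose that the surface is inflated at $\Dp=0$, as Ref.~\cite{KS} reports for $\kappa\ge1.5$. By Theorem~\ref{t2}, the limit of $\langle v\rangle$ is zero for all $P<0$, so it jumps at $P=0$. An inflated zero-pressure state can therefore never be reached continuously from the deflated side.

We should state what remains open. For finite $b$, we have not determined whether $v\to0$ in the strip $0\le P<\Dp_c\sqrt N$, which contains the line $\Dp=0$. The thermal softening of the bending rigidity \cite{PL} suggests that $v\to0$ on that line for every $\kappa$, but this is not proved here.

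By Lemma~\ref{tail}, the zero-pressure states have $v<0.03$ with high probability, so they lie below the gap of Eq.~(\ref{gap}). The peak fitted in Ref.~\cite{KS} thus belongs to the lower branch and is not the maximum of $C_V$ over the pressure. We do not exclude an additional weaker singularity within that branch, for example as a function of $\kappa$ at $\Dp=0$. Finally, Theorem~\ref{t1} establishes the volume exponent of the BP phase, but not its fractal dimension.

\section{Summary and conclusions}

We have studied the SA fluid surface model with Gaussian bonds by rigorous estimates that apply to arbitrarily large $N$. For every bending rigidity, the enclosed volume is of order $N$ at negative pressure, and the model with unbounded bonds has no equilibrium at positive pressure. With any finite bound $b$, the free energy exists at zero pressure, and the surface is not inflated at any negative value of $\Dp\sqrt N$.

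For $b\ge6$ and $\kappa\le b^4$, the model has a first-order transition at a pressure of order $1/(b\sqrt N)$. Two ranges of volume coexist there, separated by an exponentially improbable gap, and $C_V^{\max}\sim N^{(3/2)\sigma}$ with $\sigma=1$ exactly. As $b\to\infty$, this transition moves to $\Dp\sqrt N=0$ and remains discontinuous for every $\kappa$.

\end{document}
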